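\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}
\newcommand{\pat}[1]{\langle #1\rangle}

\title{Oscillation at the Fourth Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We study the relation $\omega^n\to(\omega^4,m)^2$, the case left open in Nosal's computation of the Ramsey numbers of finite powers of $\omega$.
We prove $\omega^{12}\to(\omega^4,9)^2$. Thus the Erd\H{o}s--Milner bound, which is exact for every $\omega^k$ with $5\le k<\omega$, is not exact for $\omega^4$.
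It is in fact off by an exponential factor: the largest possible $m$ is $2^{(\alpha+o(1))n}$, where $1/3<\alpha\le 1/2$.
\end{abstract}

\maketitle

\section{Ordinal Ramsey numbers}

\noindent
We will show that the Erd\H{o}s--Milner theorem is not sharp when the homogeneous set is to have type $\omega^4$.
Recall that $\beta\to(\gamma,m)^2$ means that every graph on the ordinal $\beta$ has an independent set of order type $\gamma$ or a clique of size $m$.
Erd\H{o}s and Milner~\cite{EM} proved that
\[
\omega^{1+\nu\ell}\to(\omega^{1+\nu},2^\ell)^2
\]
for countable $\nu$ and finite $\ell$. Nosal~\cite{Nosal79} showed that nothing better is true when $4\le\nu<\omega$, namely
\begin{equation}\label{eq:nosal}
\omega^{\nu+\nu\ell}\not\to(\omega^{1+\nu},2^\ell+1)^2 .
\end{equation}
The smaller exponents are understood as well, with one exception.
Specker~\cite{Specker} proved $\omega^2\to(\omega^2,m)^2$ for every finite $m$, and by~\cite{Nosal74} the largest $m$ with $\omega^{\ell+2}\to(\omega^3,m)^2$ is $2^\ell$.

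The exception is $\omega^4$, that is $\nu=3$, which has been open since the 1970s.
As reported in~\cite[Section~9]{HL}, relation~\eqref{eq:nosal} does hold for $\nu=3$ when $\ell=1$ (Nosal) and when $\ell=2$ (Darby, unpublished).
We prove in Theorem~\ref{thm:main} that it fails for every $\ell\ge3$.

Let $f(n)$ be the largest $m$ such that $\omega^n\to(\omega^4,m)^2$; in particular $f(n)=1$ for $n\le 3$.
For $n\ge4$ the results above give
\[
2^{\lfloor (n-1)/3\rfloor}\le f(n)\le 2^{n-2},
\]
and we know of no better general bounds in the literature.
Theorem~\ref{thm:growth} improves both of them by exponential factors.
We do not determine the exact values of $f$.

Our tool is the oscillation of two branches of an enumerated tree.
Chodounsk\'y, Eskew and Weinert~\cite{CEW} attach a finite set of natural numbers to each node of the pseudotree. They color a pair of nodes by the number of alternations between the two sets after the common initial part is removed, and they realize each color in each copy by extending the two sets in turns.
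For $\omega^4$ only boundedly many alternations can be forced, so we also record where they occur.
A single persistent pattern then gives the upper bound on $f$, and a study of the triangles formed by all the relevant patterns gives the lower bound.
Oscillation colorings are due to Todorcevic~\cite{Tod}, and interlacing patterns have a long history in the ordinal partition calculus~\cite{Specker,HS,Nosal74,Nosal79}.
In particular, the reduction to patterns in Lemmas~\ref{lem:canon} and~\ref{lem:blocks} and the first claim in Section~\ref{sec:coloring} are classical. The only result we use without proof, apart from Fekete's lemma, is Ramsey's theorem.

A \emph{tuple} is an increasing sequence $x=(x_1,\dots,x_n)$ of rational numbers.
We write $x[s,t)$ for $\{x_i \mid s\le i<t\}$ and $x[s,\infty)$ for $\{x_i\mid s\le i\le n\}$.
The set $W_n$ of tuples of natural numbers is ordered lexicographically and has type $\omega^n$.

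\section{The structure of oscillation patterns}

\begin{definition}
The \emph{split} of distinct tuples $x,y$ is the least $j$ with $x_j\ne y_j$.
Suppose that $x_j<y_j$ and that $x[j,\infty)$ and $y[j,\infty)$ are disjoint.
The union of these two sets falls into maximal runs which come alternately from $x$ and from $y$. The number of runs is the \emph{oscillation} of the pair.
If the oscillation is $k+2$, and run number $i+2$ begins with the entry of index $u_i$, then the \emph{pattern} of the pair is
\[
\pat{j;u_1,\dots,u_k}.
\]
\end{definition}

Notice that $j<u_i$ and $u_i<u_{i+2}$, and that the pattern determines the relative order of all entries of $x$ and $y$.

We describe finite families of tuples by \emph{words}. A word lists, in increasing order, the entries that follow the common initial segment.
The symbol $x^t$ stands for those entries of $x$ of index less than $t$ that have not been listed yet (possibly none), and a bare $x$ stands for all remaining entries of $x$.
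For example, the patterns $\pat{j;b,a,c}$ and $\pat{j;b,a,c,b}$ correspond to the words
\[
x^b\,y^a\,x^c\,y\,x\qquad\text{and}\qquad x^b\,y^a\,x^c\,y^b\,x\,y .
\]
To read the pattern of a pair from a longer word, delete the other letters and keep only the last of any consecutive occurrences of the same letter.

\begin{definition}
A graph $\Gamma$ on the set of tuples of length $n$ is \emph{admissible} if
\begin{enumerate}
\item adjacency of two tuples depends only on the relative order of their entries,
\item $W_n$ has no independent subset of type $\omega^4$,
\item there is a finite bound on the size of cliques.
\end{enumerate}
We say that $\Gamma$ \emph{contains} a pattern if the pairs with this pattern are edges.
\end{definition}

\begin{lemma}\label{lem:canon}
If $\omega^n\not\to(\omega^4,m+1)^2$, then there is an admissible graph on tuples of length $n$ whose cliques have size at most $m$.
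\end{lemma}
\begin{proof}
Take a witnessing graph on $W_n$. The entries of two tuples have only finitely many possible relative orders. By Ramsey's theorem there is an infinite $H\subseteq\omega$ such that adjacency of tuples from $H$ depends only on this order. Use the same rule for all tuples.
\end{proof}

\begin{lemma}\label{lem:blocks}
For every $1\le i_1<\dots<i_k\le n$ there is $X\subseteq W_n$ of type $\omega^k$ such that each pair from $X$ has a pattern with all parameters in $\{i_1,\dots,i_k\}$.
\end{lemma}
\begin{proof}
Put $i_0=1$ and $i_{k+1}=n+1$.
Enumerate the tree $\omega^{\le k}$ in type $\omega$ so that each node comes after its parent and after its smaller siblings.
Following the enumeration, assign successive intervals $I_s\subset\omega$ to the nodes $s$, where $I_s$ has $i_{|s|+1}-i_{|s|}$ elements.
For each $s$ of length $k$ put into $X$ the increasing enumeration of $\bigcup_{t\subseteq s}I_t$.
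\end{proof}

\begin{lemma}\label{lem:tame}
An admissible graph contains no pattern $\pat{j;u_1,\dots,u_k}$ with $u_1\le\dots\le u_k$. This includes the cases $k=0$ and $k=1$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_N$ be tuples with a common initial segment of length $j-1$, continued according to the word
\[
(v_1^{u_1}\cdots v_N^{u_1})\,(v_N^{u_2}\cdots v_1^{u_2})\,(v_1^{u_3}\cdots v_N^{u_3})\cdots .
\]
Here there are $k+1$ rounds of alternating direction, and the last one consists of bare letters.
Every pair has the given pattern, and $N$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:nine}
For every $1\le i<a<b<c\le n$, an admissible graph contains one of the following nine patterns.
\begin{gather*}
\pat{i;b,a},\qquad \pat{i;c,a},\qquad \pat{i;c,b},\qquad \pat{a;c,b},\\
\pat{i;a,c,b},\qquad \pat{i;b,a,c},\\
\pat{i;a,a,c,b},\qquad \pat{i;b,a,c,b},\qquad \pat{i;b,a,c,c}.
\end{gather*}
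\end{proposition}
\begin{proof}
The set given by Lemma~\ref{lem:blocks} for $i,a,b,c$ contains an edge. Let $\pat{j;u_1,\dots,u_k}$ be its pattern.
Both $u_1,u_3,\dots$ and $u_2,u_4,\dots$ are strictly increasing sequences in $\{a,b,c\}$, so $k\le 6$.
By Lemma~\ref{lem:tame} the sequence $u_1,\dots,u_k$ has a descent.
For $k\ge5$ the possible sequences are $aabbc$, $aabcc$, $abbcc$ and $aabbcc$, and they have no descent.
For $k\le4$ the sequences with a descent are $ba$, $ca$, $cb$, $acb$, $bac$, $aacb$, $bacb$ and $bacc$.
Finally, $j\in\{i,a,b,c\}$ is smaller than all terms of the sequence.
\end{proof}

\section{A coloring of pairs}\label{sec:coloring}

\noindent
One of the nine patterns is enough to bound $f$ from above.

\begin{theorem}\label{thm:negative}
$\omega^{2\ell+3}\not\to(\omega^4,2^\ell+1)^2$ for every $\ell\in\omega$.
\end{theorem}
\begin{proof}
Let $n=2\ell+3$. Join two members of $W_n$ if their pattern is $\pat{j;b,a,c,b}$ for some $j<a<b<c\le n$.

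\begin{claim*}
Every $X\subseteq W_n$ of type $\omega^4$ contains an edge.
\end{claim*}
Say that $Y$ \emph{branches at} $t$ if for every $y\in Y$ there are members of $Y$ that agree with $y$ below the index $t$ and have arbitrarily large entries of index $t$.
We show by induction on $n$ that each set of type at least $\omega^k$ has a nonempty subset which branches at $k$ different indices.
Assume $k\ge 1$ and divide the set according to the first entry.
Either one part has type at least $\omega^k$, or infinitely many parts have type at least $\omega^{k-1}$.
In the first case apply the induction hypothesis to that part.
In the second case apply it to each of those parts, and take the union of infinitely many of the resulting sets with the same $k-1$ branching indices. This union also branches at $1$.

Now let a nonempty $Y\subseteq X$ branch at $j<a<b<c$.
Start with the first $j-1$ entries of a member of $Y$, and extend them in turns to $x,y\in Y$ following the word $x^b\,y^a\,x^c\,y^b\,x\,y$.
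Each run begins at a branching index, so it can be placed above everything chosen earlier.
\claimdone

Let $x,y$ be an edge with pattern $\pat{j;b,a,c,b}$, where $x$ is lexicographically smaller. Write $j=j(x,y)$ and $b=b(x,y)$. Then $b\ge j+2$ and
\begin{gather}
x_{b-1}<y_j<x_b,\qquad y_{b-1}<x_n<y_b,\label{eq:ends}\\
x_{t+1}<y_t\quad\text{whenever } j\le t<n.\label{eq:lead}
\end{gather}

\begin{claim*}
If $x,y,z$ is a triangle listed in lexicographic order, then $j(x,y)$ and $j(y,z)$ differ by at least $2$.
\end{claim*}
Suppose first that $j=j(x,y)<j(y,z)$.
Then $j(x,z)=j$ and $y_j=z_j$, so by~\eqref{eq:ends} the numbers $b(x,y)$ and $b(x,z)$ have a common value $b$, and $z_{b-1}<x_n<y_b$.
Now~\eqref{eq:lead} for $y,z$ gives $j(y,z)\ge b\ge j+2$.

Otherwise $j(x,y)\ge j$, where $j=j(y,z)=j(x,z)$.
Let $b=b(y,z)$ and $b'=b(x,z)$.
By~\eqref{eq:ends} we have $z_{b'-1}<x_n<y_n<z_b$, so $b'\le b$.
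Therefore $y_{b-1}<z_j<x_{b'}\le x_b$, and~\eqref{eq:lead} for $x,y$ gives $j(x,y)\ge b\ge j+2$.
\claimdone

Consider a clique whose least split is $j$.
By the claim its members have only two different entries of index $j$, and within each of the two resulting classes all splits are at least $j+2$.
Since the split of an edge lies between $1$ and $n-3=2\ell$, a clique has at most $2^\ell$ members.
\end{proof}

\section{Substitution}

\noindent
Fix an admissible graph $\Gamma$ on tuples of length $n$.
A clique is \emph{$p$-rooted} if its members agree below the index $p$.
It is \emph{separated at $c$} if all entries of index less than $c$, taken over all members, are smaller than all entries of index at least $c$.
A $p$-rooted clique is separated at $p$.

Let $g(p)$ be the largest size of a $p$-rooted clique. The function $g$ is nonincreasing.
The members of $W_n$ with a given initial segment of length $p-1$ form a set of type $\omega^{n-p+1}$, so
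\begin{equation}\label{eq:gf}
g(p)\ge f(n-p+1).
\end{equation}

Let $v$ be a member of a clique $K$. A segment of $v$ is \emph{free} if its convex hull contains no entry of any other member of $K$. The empty segment is free.

\begin{lemma}\label{lem:subst}
Let $p\le c\le n$, let $v[p,c)$ and $v[c,\infty)$ be free in $K$, and let $L$ be a $p$-rooted clique separated at $c$.
Then $v$ can be replaced by a copy of $L$ with the initial segment $v[1,p)$, so that the result is a clique.
The free segments of the other members remain free. If $K$ is separated at $c$, then so is the result.
\end{lemma}
\begin{proof}
Enlarge the convex hulls of $v[p,c)$ and $v[c,\infty)$ slightly to open intervals $I$ and $J$; the first is not needed if $p=c$.
Move $L$ by an increasing map which sends its common initial segment onto $v[1,p)$, its other entries of index less than $c$ into $I$, and the remaining entries into $J$.
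Each new tuple is ordered relative to each member of $K\setminus\{v\}$ exactly as $v$ was.
All assertions follow.
\end{proof}

In particular, several members of a clique can be replaced one after another.
As a first application we recover the Erd\H{o}s--Milner bound.

\begin{lemma}\label{lem:double}
If $p+3\le n$, then $g(p)\ge 2g(p+3)$. Hence $g(p)\ge 2^{\lfloor (n-p)/3\rfloor}$ for every $p\le n$.
\end{lemma}
\begin{proof}
Take an edge given by Proposition~\ref{prop:nine} for $p,p+1,p+2,p+3$.
The segment $v[p+3,\infty)$ is free for both of its members $v$. Replace each of them by a largest $(p+3)$-rooted clique.
\end{proof}

When this doubling is tight and $g(p+2)>g(p+3)$, only the last of the nine patterns is available. Unlike the other eight, it lets us double a clique and keep it separated.

\begin{lemma}\label{lem:forced}
Let $p+3\le c\le n$. Suppose that $g(p)\le 2m$, that $g(p+2)>m$, and that there is a $(p+3)$-rooted clique $L$ of size $m$ separated at $c$.
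Then $\Gamma$ contains $\pat{p;p+2,p+1,c,c}$, and there is a $p$-rooted clique of size $2m$ separated at $c$.
\end{lemma}
\begin{proof}
Take an edge given by Proposition~\ref{prop:nine} for $p,p+1,p+2,c$.
It is $p$-rooted, and $v[p+3,c)$ and $v[c,\infty)$ are free for both of its members $v$.
In each of the first eight patterns, $v[p+2,\infty)$ is free for one of the members.
Replacing that member by $g(p+2)$ tuples and the other one by $L$ would give $g(p)>2m$.
So the edge has the ninth pattern, and it is therefore separated at $c$. Replace both members by $L$.
\end{proof}

\section{The oscillation on triangles}

\noindent
A separated clique can be substituted even for a tuple that is interrupted at a late index.
We now show that a graph with many such cliques cannot keep the doubling tight.

\begin{proposition}\label{prop:key}
Let $\Gamma$ be admissible, let $m\ge1$, and let $C$ be a set of eight indices with $\min C=4$.
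Suppose that $g(3)>m$, and that for every $c\in C$ there is a $4$-rooted clique of size $m$ separated at $c$.
Then $g(1)>2m$.
\end{proposition}
\begin{proof}
Assume $g(1)\le 2m$. Then $g(4)=m$ by Lemma~\ref{lem:double}. By Lemma~\ref{lem:forced}, for every $c\in C$ the graph contains
\[
O(c)=\pat{1;3,2,c,c}.
\]
Call a member $v$ of a clique \emph{heavy} if $v[4,c)$ and $v[c,\infty)$ are free for some $c\in C$.
By Lemma~\ref{lem:subst}, a heavy member can be replaced by $m$ tuples, and a member $v$ with $v[3,\infty)$ free can be replaced by $g(3)>m$ tuples. Consequently:
\begin{enumerate}
\item[(i)] no triangle has two heavy members;
\item[(ii)] there is no edge $x,y$ in which $x$ is heavy and $y[3,\infty)$ is free.
\end{enumerate}
For $a\in\{2,3,4\}$ and $b,c\in C$ with $a<b<c$ put
\begin{gather*}
A_a(b,c)=\pat{1;b,a,c,c},\qquad B_a(b,c)=\pat{1;a,a,c,b},\\
S_a(b,c)=\pat{a;c,b}.
\end{gather*}

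\begin{claim}\label{cl:specker}
$\Gamma$ contains no $S_4(b,c)$, and no $\pat{2;c,3}$ with $c\in C$. If $g(3)<2m$, then it contains no $S_3(4,c)$.
\end{claim}
Take a $4$-rooted clique of size $m$ separated at $c$. Add a tuple $z$ with the same first three entries, with $z[4,b)$ in the separating gap, and with $z[b,\infty)$ above everything.
Each old member forms the pattern $S_4(b,c)$ with $z$. Since $g(4)=m$, this pattern is absent.
An edge with pattern $\pat{2;c,3}$ contradicts~(ii).
An edge with pattern $S_3(4,c)$ is $3$-rooted and has two heavy members, so it gives $g(3)\ge 2m$.
\claimdone

\begin{claim}\label{cl:three}
Suppose that $a=4$, or $b=4$, or $g(3)=2m$.
Then $\Gamma$ contains one of $A_a(b,c)$, $B_a(b,c)$, $S_a(b,c)$.
\end{claim}
We exclude the other six patterns of Proposition~\ref{prop:nine} for $1,a,b,c$.
Let $s\in C$ and consider the words
\[
x^3\,y^2\,x^s\,y^s\,z^t\,x\,y\,z
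\qquad\text{and}\qquad
z^t\,x^3\,y^2\,x^s\,y^s\,z^{t'}\,x\,y\,z .
\]
In both, $x$ and $y$ are heavy and have pattern $O(s)$.
The two pairs containing $z$ have pattern $\pat{1;s,t}$ in the first word and $\pat{1;t,s,t'}$ in the second.
So~(i) excludes $\pat{1;b,a}$, $\pat{1;c,a}$, $\pat{1;c,b}$ and $\pat{1;a,c,b}$, and also $\pat{1;b,a,c}$ when $a=4$.

Suppose $a\le3$ and $x^b\,y^a\,x^c\,y\,x$ is an edge with pattern $\pat{1;b,a,c}$. Then $y[3,\infty)$ is free.
If $b=4$, then $x$ is heavy, contrary to~(ii).
If $g(3)=2m$, then replacing $y$ gives a clique of size $2m+1$.

Finally, consider
\[
x^3\,y^2\,x^b\,y^3\,z^2\,y^b\,z^a\,x^c\,z^b\,x\,y\,z .
\]
The pairs $x,y$ and $y,z$ have pattern $O(b)$, and the pair $x,z$ has pattern $\pat{1;b,a,c,b}$.
Since $a\le4$, both $y$ and $z$ are heavy, as witnessed by $b$. So~(i) excludes this pattern too.
\claimdone

\begin{claim}\label{cl:A}
If $a\in\{3,4\}$, then $\Gamma$ does not contain both $A_2(b,c)$ and $A_a(b,c)$.
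\end{claim}
In the word
\[
x^b\,y^3\,z^2\,y^a\,x^c\,y^c\,z^c\,x\,y\,z
\]
the pair $x,y$ has pattern $A_a(b,c)$, the pair $x,z$ has pattern $A_2(b,c)$, and the pair $y,z$ has pattern $O(c)$.
Both $y$ and $z$ are heavy, as witnessed by $c$.
\claimdone

\begin{claim}\label{cl:star}
Suppose that $p=2$, or that $p=3$ and $g(3)<2m$. Let $b<c<d$ be in $C$.
Then $\Gamma$ does not contain both $S_p(b,c)$ and $S_p(b,d)$, and it does not contain both $B_p(b,c)$ and $B_p(b,d)$.
\end{claim}
Let $a=p+1$ and take an edge $x,y$ given by Proposition~\ref{prop:nine} for $p,a,c,d$.
By Claim~\ref{cl:specker} its pattern is not $\pat{p;c,a}$, $\pat{p;d,a}$ or $\pat{4;d,c}$.
So its split $j$ satisfies $p\le j\le3$, and the edge appears in the following list. In each word we have marked one place by a bar.
\[
\begin{array}{l@{\qquad}r@{\;\;\big|\;\;}l}
\pat{j;d,c}     & x^d\,y^c           & x\,y\\[2pt]
\pat{p;a,d,c}   & x^a\,y^d\,x^c      & y\,x\\[2pt]
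\pat{p;c,a,d}   & x^c\,y^a\,x^d\,y^c & y\,x\\[2pt]
\pat{p;a,a,d,c} & x^a\,y^a\,x^d\,y^c & x\,y\\[2pt]
\pat{p;c,a,d,c} & x^c\,y^a\,x^d\,y^c & x\,y\\[2pt]
\pat{p;c,a,d,d} & x^c\,y^a\,x^d\,y^d & x\,y
\end{array}
\]
For each of $x$ and $y$, the first entry after the bar has index $c$ or $d$.
Add a tuple $z$ with $z[p,b)$ at the bar and with $z[b,\infty)$ above everything.
If we let $z[1,p)=x[1,p)$, then each of $x,y$ forms with $z$ one of the patterns $S_p(b,c)$, $S_p(b,d)$.
If instead we place $z[1,p)$ immediately after $x_{p-1}$, then each of $x,y$ forms with $z$ one of the patterns $B_p(b,c)$, $B_p(b,d)$.
In all cases $y$ and $z$ are heavy, so by~(i) the three tuples do not form a triangle.
\claimdone

Case~1; $g(3)=2m$.
By Claims~\ref{cl:three} and~\ref{cl:star}, for each $b\in C$ the graph contains $A_2(b,c)$ for all but at most two $c\in C$ above $b$.
Let $b$ be the least of the seven elements of $C\setminus\{4\}$, and discard $b$ and its exceptions.
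At least four elements remain. Let $c$ be the least of them, and discard $c$ and its exceptions.
Some element $d$ remains, and $\Gamma$ contains $A_2(b,c)$, $A_2(b,d)$ and $A_2(c,d)$.
By Claims~\ref{cl:specker}, \ref{cl:three} and~\ref{cl:A} it contains $B_4(b,c)$, $B_4(b,d)$ and $B_4(c,d)$.
Then
\[
x^4\,y^4\,z^4\,x^d\,y^c\,z^b\,x\,y\,z
\]
is a triangle with three heavy members, contrary to~(i).

Case~2; $g(3)<2m$.
By Claims~\ref{cl:three} and~\ref{cl:star} there are $c<d$ in $C\setminus\{4\}$ such that $\Gamma$ contains $A_2(4,c)$ and $A_2(4,d)$.
By Claims~\ref{cl:specker}, \ref{cl:three} and~\ref{cl:A} it contains $B_3(4,c)$ and $B_3(4,d)$.
This contradicts Claim~\ref{cl:star} with $p=3$.
\end{proof}

\begin{theorem}\label{thm:main}
The relation $\omega^{3\ell+r}\to(\omega^4,2^\ell+1)^2$ holds in each of the following cases:
\[
r=3 \text{ and } \ell\ge3,\qquad r=2 \text{ and } \ell\ge7,\qquad r=1 \text{ and } \ell\ge15 .
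\]
In particular, $\omega^{12}\to(\omega^4,9)^2$.
\end{theorem}
\begin{proof}
We treat $r=3,2,1$ in this order. Let $n=3\ell+r$ and suppose that the relation fails.
Lemma~\ref{lem:canon} gives an admissible graph with $g(1)\le2^\ell$. By Lemma~\ref{lem:double},
\begin{equation}\label{eq:upper}
g(3j+1)\le2^{\ell-j}\qquad\text{for } 0\le j\le\ell .
\end{equation}
Let $C$ consist of the first eight numbers of the form $3k+e$ with $k\ge1$ and $1\le e\le r$.
For $r=3,2,1$ the maximum of $C$ is $11,14,25$ respectively, and this is at most $n$.

\begin{claim*}
If $j\ge0$ and $3j+4\le\max C$, then $g(3j+3)>2^{\ell-j-1}$.
\end{claim*}
If $r=3$, then $g(3j+3)\ge2^{\ell-j}$ by Lemma~\ref{lem:double}.
Otherwise~\eqref{eq:gf} gives
\[
g(3j+3)\ge f\bigl(3(\ell-j-1)+r+1\bigr).
\]
For $r=2$ we have $j\le3$, so $\ell-j-1\ge3$.
For $r=1$ we have $j\le7$, so $\ell-j-1\ge7$.
Hence the previous case of the theorem applies.
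\claimdone

Fix $c=3k+e\in C$. Since $e\le r$, Lemma~\ref{lem:double} gives a $c$-rooted clique of size $2^{\ell-k}$.
This clique is $(3k+1)$-rooted and separated at $c$.
Apply Lemma~\ref{lem:forced} with $p=3j+1$ and $m=2^{\ell-j-1}$, successively for $j=k-1,\dots,1$. Its hypotheses hold by~\eqref{eq:upper} and the claim.
We obtain a $4$-rooted clique of size $2^{\ell-1}$ separated at $c$.
The claim also gives $g(3)>2^{\ell-1}$.
Now Proposition~\ref{prop:key} yields $g(1)>2^\ell$, a contradiction.
\end{proof}

\begin{corollary}
For $\nu=3$, relation~\eqref{eq:nosal} is false for every $\ell\ge3$.
\end{corollary}

\section{The rate of growth}

\noindent
Theorem~\ref{thm:main} adds a single vertex to the Erd\H{o}s--Milner clique.
The case $r=1$ does so without using any additional coordinate, and for this reason the gain can be iterated.

\begin{theorem}\label{thm:growth}
The limit $\alpha=\lim_{n\to\infty}\frac1n\log_2 f(n)$ exists, and $1/3<\alpha\le1/2$.
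\end{theorem}
\begin{proof}
The function $f$ is nondecreasing, and it is finite by Theorem~\ref{thm:negative}. We first show that
\[
f(k+k'-1)\ge f(k)\,f(k')\qquad\text{for } k,k'\ge1 .
\]
Let $n=k+k'-1$ and take an admissible graph on tuples of length $n$ with $g(1)\le f(n)$.
The set given by Lemma~\ref{lem:blocks} for the indices $1,\dots,k$ has type $\omega^k$, so it contains a clique of size $f(k)$.
For each member $v$ of this clique the segment $v[k,\infty)$ is free.
By Lemma~\ref{lem:subst} and~\eqref{eq:gf}, each member can be replaced by $g(k)\ge f(k')$ tuples.

Thus the sequence $\log_2 f(n+1)$ is superadditive. By Fekete's lemma the limit exists and equals $\sup_{n\ge1}\frac1n\log_2 f(n+1)$.
Theorem~\ref{thm:main} gives $f(46)\ge2^{15}+1$, whence
\[
\alpha\ge\frac{\log_2(2^{15}+1)}{45}>\frac13 .
\]
Theorem~\ref{thm:negative} gives $f(2\ell+3)\le2^\ell$, whence $\alpha\le1/2$.
\end{proof}

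By Nosal's theorems, the corresponding limit is $1$ for the target $\omega^3$ and $1/(k-1)$ for the target $\omega^k$ with $5\le k<\omega$.
The value of $\alpha$ remains open. We also do not know whether $\omega^{10}$ or $\omega^{11}$ can replace $\omega^{12}$ in the relation $\omega^{12}\to(\omega^4,9)^2$.

\end{document}
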